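\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Necessary and sufficient conditions for rates of convergence in gene expression models with bursting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the continuous model of bursting gene expression approaches its stationary density. The degradation rate, the burst frequency and the density of the burst size may all depend on the state, and we assume only that a stationary density exists. From the coefficients we construct a function $\Phi$, and we prove that the $L^1$ distance to equilibrium decays at a prescribed rate if and only if $\Phi$ does, up to a linear change of time. This covers logarithmic, polynomial, stretched exponential and exponential rates. For subexponential rates the change of time is by universal constants. Under a growth condition on $-\log\Phi$ the upper and lower bounds match at all large times, and an example shows that this can fail without the condition.
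\end{abstract}

\section{Introduction}

Measurements in single cells show that many genes make their products in short bursts separated by periods of degradation. When the amount of product is treated as a continuous variable, this leads to a piecewise deterministic Markov process with a downward flow and upward jumps \cite{FCX,MTY}. Its stationary density is what one compares with population data, so it matters how quickly that density is approached.

The basic convergence theorem is due to Mackey, Tyran-Kami\'nska and Yvinec \cite[Section 4.1]{MTY}. They assume that the chain of post-burst positions has a strictly positive invariant density and that an associated integral is finite. Using \cite{PR}, they conclude that all solutions converge in $L^1$ to a stationary density $u^*$. Their theorem gives no rate.

Rates have since been obtained under sufficient conditions. For linear degradation and exponential bursts, exponential convergence was proved by entropy methods in \cite{CCP} and by coupling in \cite{GH}. Recurrence and mean hitting times for separable burst kernels are treated in \cite{GHL}. Lyapunov functions, when they can be found, give subexponential upper bounds \cite{DFG} and lower bounds \cite{BM}. The work closest to ours is that of Bre\v{s}ar, Mijatovi\'c and Sandri\'c \cite{BMS}. They apply this method to storage processes, whose input does not depend on the state but may have infinite activity, and identify polynomial rates up to factors $t^{\pm\varepsilon}$. For reversible processes on the line there are exact criteria of Hardy type \cite{BCR,Chen,Muck}, which served as our model. The bursting process, however, is not reversible.

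This paper gives such a criterion for the general bursting model and for the whole range of rates. We construct from the coefficients a travel time $m(x)$ and a trapping time $\sigma(x)$, and put
\[
\Phi(t)=\int_{\{m>t\}}u^*(x)\,dx+\int e^{-t/\sigma(x)}u^*(x)\,dx .
\]
Theorem~\ref{t:main} states that, for each compactly supported initial density, the distance to $u^*$ and the function $\Phi$ admit the same rates of decay, up to a linear change of time. No monotonicity, moment or tail assumption is made on the coefficients.

Section~\ref{s:not} contains background material. Section~\ref{s:ret} shows that $\Phi$ estimates the tail of a hitting time from both sides, with universal constants. Section~\ref{s:gen} proves the main theorem, and Section~\ref{s:exp} applies it to exponentially distributed bursts. Section~\ref{s:other} shows that the two-sided bound at all large times cannot hold unconditionally. Section~\ref{s:con} is a summary.

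\section{Notation and background}\label{s:not}

As in \cite{MTY}, let $\gamma>0$ be continuous on $(0,\infty)$, let $\varphi\ge0$ be measurable with $\varphi/\gamma$ locally integrable, and suppose that $\int_0^1dx/\gamma=\int_0^1(\varphi/\gamma)\,dx=\infty$. Let $h$ be measurable with $h(\cdot,y)$ a probability density on $(0,\infty)$ for each $y$, and put $\overline H(x,y)=\int_x^\infty h(z,y)dz$. The model is
\[
\frac{\partial u}{\partial t}=\frac{\partial(\gamma u)}{\partial x}-\varphi u+\int_0^x\varphi(y)u(t,y)h(x-y,y)\,dy,\qquad u(0,\cdot)=v .
\]
The associated minimal process $Y$ follows $x'=-\gamma(x)$ and jumps from $y$ at rate $\varphi(y)$, by an amount with density $h(\cdot,y)$. If $Y(0)$ has density $v$, then $P(t)v$ denotes the density of $Y(t)$ on the event that no explosion has occurred. A density $u^*$ is \emph{invariant} if $P(t)u^*=u^*$ for all $t$.

We write
\[
T_x=\inf\{t>0:Y(t)=x\},\qquad \tau_x=\inf\{t\ge0:Y(t)>x\}.
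\]
Almost surely no jump starts or ends at a given level, and the process can pass below a level only by visiting it. We use the strong Markov property and the compensation formula for jumps \cite{Davis}. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$ for large arguments. The total variation norm is normalized to agree with $\|\cdot\|_1$.

\begin{theorem}[{\cite[Chapter VI, Section 1]{Asm}}]\label{t:reg}
Consider a right-continuous regenerative process with an almost surely finite delay, whose cycle length is absolutely continuous with finite mean. Its law at time $t$ converges in total variation to the mean occupation measure of a cycle divided by the mean cycle length.
\end{theorem}

A \emph{rate} is a continuous, nondecreasing and unbounded function $r\colon[0,\infty)\to[1,\infty)$ such that $t^{-1}\log r(t)$ is nonincreasing. It is \emph{subexponential} if $t^{-1}\log r(t)\to0$. Examples of rates are $\log(e+t)$, $(1+t)^\alpha$ with $\alpha>0$, and $e^{t^\alpha}$ with $0<\alpha\le1$. Every rate satisfies $r(t+s)=O(r(t))$ for fixed $s$.

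\begin{lemma}\label{l:def}
Let $r$ be a rate and let $\mu$ be a measure on $[0,\infty)$ of mass less than $1$, with $\overline\mu(t):=\mu((t,\infty))=O(1/r(t))$. Suppose that a measurable $f\colon\mathbb R\to[0,2]$ satisfies $f(x)\le\int f(x-s)\mu(ds)$ for $x\ge t_0$. Then there is $\varepsilon>0$ such that
\[
f(\kappa t)=O\big(\overline\mu(t)+r(t)^{-\varepsilon\kappa}\big)\quad\text{for every }\kappa>0 .
\]
If $r$ is subexponential, one can take $\varepsilon=1/2$.
\end{lemma}

\begin{proof}
We have $\mu\{r>y\}=O(1/y)$, so $r^{1/2}$ is $\mu$-integrable. Put $\lambda=\varepsilon t^{-1}\log r(t)$. Then $e^{\lambda s}\le r(s)^\varepsilon$ for $s\le t$. If $\varepsilon$ is small, dominated convergence gives $q<1$ with $\int_{[0,t]}e^{\lambda s}\mu(ds)\le q$ for all large $t$. For subexponential $r$ the same holds with $\varepsilon=1/2$, because $\lambda\to0$.

The function $g(x)=2\overline\mu(t)/(1-q)+2e^{-\lambda(x-t_0)}$ dominates $f$ for $x<t_0$, and it satisfies $g(x)\ge\int_{[0,t]}g(x-s)\mu(ds)+2\overline\mu(t)$. For $x\ge t_0$ the function $f$ satisfies the opposite inequality. Hence $\sup(f-g)^+\le q\sup(f-g)^+$, so $f\le g$. Take $x=\kappa t$ and note that $\lambda$ stays bounded.
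\end{proof}

\section{Return times in the bursting model}\label{s:ret}

\subsection{Two time scales}

From now on we assume that there is an invariant density $u^*$, and we put $\pi(dx)=u^*(x)dx$ and $j=\gamma u^*$. Under $\PP_\pi$ the process is stationary and does not explode.

The proofs in this section use the coordinate $\int_1^xdy/\gamma(y)$. In this coordinate $Y$ decreases at unit speed, $j$ is the density of $\pi$, and $\varphi$ is locally integrable. The time spent in a set is the integral over that set of the number of visits. We write $J(y,z)dz$ for the rate of jumps from $y$ into $dz$.

\begin{lemma}\label{l:basic}
The function $j$ has a locally absolutely continuous version, and $E=\{j>0\}$ is an interval $(0,x_*)$ with $x_*\le\infty$. Started in $E$, the process neither leaves $E$ nor explodes, and its law converges to $\pi$ in total variation. For $x,y\in E$ we have $\E_xT_y<\infty$, and the long-run frequency of visits to $y$ is $j(y)$.
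\end{lemma}

\begin{proof}
Take for $j(x)$ the mean number of visits to $x$ during $(0,1]$ under $\PP_\pi$. This is a version of the density. If $x<y$, a visit to $y$ is followed by a descent to $x$ without jumps with probability $\exp(-\int_x^y\varphi)$. Thus $j(x)\exp(-\int^x\varphi)$ is nonincreasing. In particular $j$ is locally bounded and $\varphi j$ is locally integrable.

For nonnegative $f\in C_c^1$, the identity $\E_\pi f(Y(1))=\E_\pi f(Y(0))$ and the compensation formula give $\int fw=\int(f'+\varphi f)j$, where $w(z)=\int j(y)J(y,z)dy$. Hence $w$ is locally integrable and, in the sense of distributions,
\begin{equation}\label{e:flux}
j'=\varphi j-w .
\end{equation}
By the monotonicity above, $j$ agrees everywhere with its continuous version, and $\{j>0\}$ is an open initial interval.

The stationary process spends no time outside $E$, so it never jumps out of $E$. It visits any given $y\in E$ with positive probability, and then returns to $y$ by the Poincar\'e recurrence theorem. Thus under $\PP_y$ the path consists of independent cycles in $E$, each with finitely many jumps. For $x<y$ a cycle visits $x$ with positive probability. Hence every point of $E$ is reached from every other one. The elementary renewal theorem under $\PP_\pi$ gives $\E_yT_y=1/j(y)$, and it follows that $\E_xT_y$ and $\E_yT_x$ are finite.

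The length of a cycle is the sum of its jump sizes. The sum of the first $n$ jump sizes is absolutely continuous for each $n\ge1$, so the cycle length is too. Theorem~\ref{t:reg} applies, and stationarity identifies the limit as $\pi$.
\end{proof}

We now define $\Phi$, in the original coordinate. For $x<z$ in $E$, let $W(x,z)$ be the solution of
\begin{equation}\label{e:W}
W(x,z)=1+\int_x^z\overline H(z-y,y)\frac{\varphi(y)}{\gamma(y)}W(x,y)\,dy
\end{equation}
that is locally bounded in $z\ge x$. It is obtained by iteration and is unique by Gronwall's lemma. Such Volterra series are classical in storage theory \cite{HR}. Put
\[
R(x,z)=R(z,x)=W(x,z)/j(z),\qquad x<z .
\]
Fix any $a\in E$. Write $x\prec z$ if $x$ lies strictly between $a$ and $z$. For $x,z$ on the same side of $a$, let
\[
p(x,z)=1-\frac{R(x,z)}{R(a,z)}\quad\text{if }x\prec z,\qquad p(x,z)=1\quad\text{otherwise},
\]
and let $p(x,z)=0$ for points on opposite sides. Define $m(a)=\sigma(a)=0$ and
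\begin{gather}
m(x)=\int_Ep(x,z)R(a,z)\,\pi(dz),\qquad
\sigma(x)=\sup_{y\prec z\prec x}\frac{m(z)-m(y)}{\log(1/p(y,z))},\label{e:ms}\\
\Phi(t)=\pi\{m>t\}+\int_Ee^{-t/\sigma}\,d\pi,\qquad t>0.\label{e:Phi}
\end{gather}
Here $1/\log(1/0)=0$ and $e^{-t/0}=0$. Let $\Pi(x)=\pi((x,\infty))$ for $x\ge a$ and $\Pi(x)=\pi((0,x))$ for $x<a$. Finally, let $M$ be the maximum of $Y$ on $[0,T_a]$.

\begin{lemma}\label{l:int}
We have $R(x,z)=\E_xT_z+\E_zT_x$. For $x,z>a$, the process started at $x$ visits $z$ during $[0,T_a)$ with probability $p(x,z)$, and the mean number of these visits is $p(x,z)W(a,z)$. For $x>a$ we have $m(x)=\E_xT_a$ and $\sigma(x)\le m(x)$. The function $m$ is continuous and strictly increasing on $[a,x_*)$. For $a\le y<z$,
\begin{equation}\label{e:cap}
j(a)\PP_a(M>z)=\frac1{R(a,z)}\le\frac1{R(y,z)}\le\frac{\Pi(y)}{m(z)-m(y)} .
\end{equation}
\end{lemma}

\begin{proof}
For $x<z$, start at $z$ and let $\widetilde W(x,z)$ be the mean number of visits to $z$ during $[0,T_x)$. It is at most $\exp\int_x^z\varphi$. Every $y\in(x,z)$ is reached before $x$, so it is visited $\widetilde W(x,y)$ times on average. Each return to $z$ corresponds to one jump over $z$. The compensation formula therefore gives \eqref{e:W} for $\widetilde W$, and $\widetilde W=W$. The renewal-reward theorem for the cycles $z\to x\to z$ gives $W(x,z)=j(z)(\E_zT_x+\E_xT_z)$.

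For $a<x<z$, the strong Markov property gives $W(a,z)=W(x,z)+\PP_x(T_z<T_a)W(a,z)$. This identifies $p$ and the mean number of visits, and integration identifies $m$. In particular $m(z)-m(y)=\E_zT_y>0$ for $a\le y<z$. Under $\PP_z$ the map $y\mapsto T_y$ on $[a,z)$ is bounded by $T_a$ and is almost surely continuous at each given point. Hence $m$ is continuous.

Let $a<y<z$. Starting at $z$, the mean number of passages from $z$ to $y$ before $T_a$ is $1/(1-p(y,z))\ge1/\log(1/p(y,z))$. Each has mean length $m(z)-m(y)$, so $\sigma\le m$.

A cycle from $a$ visits $z$ on average $j(z)/j(a)=\PP_a(M>z)W(a,z)$ times. This is the equality in \eqref{e:cap}. The first inequality follows from $W(y,z)\le W(a,z)$. The second holds because passages from $z$ to $y$ take place above $y$ and occupy a fraction $\E_zT_y/R(y,z)$ of the time.
\end{proof}

The part of $E$ below $a$ is handled by time reversal; see \cite{LP} for the general theory.

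\begin{lemma}\label{l:rev}
In the unit speed coordinate, the time reversal of the stationary process increases at unit speed and jumps from $z$ into $dy$ at rate $\widehat J(z,y)dy$, where $\widehat J(z,y)=j(y)J(y,z)/j(z)$. It has the same mean commute times $R$.
\end{lemma}

\begin{proof}
Consider a path on $[0,t]$ that drifts from $x_i$ to $y_i$ for $0\le i\le n$ and jumps from $y_{i-1}$ to $x_i$. On the hyperplane $\sum(x_i-y_i)=t$, its density is the left side of
\begin{equation}\label{e:path}
j(x_0)\prod_{i=0}^ne^{-\int_{y_i}^{x_i}\varphi}\prod_{i=1}^nJ(y_{i-1},x_i)
=j(y_n)\prod_{i=0}^ne^{-\int_{y_i}^{x_i}\widehat\varphi}\prod_{i=1}^n\widehat J(x_i,y_{i-1}).
\end{equation}
Here $\widehat\varphi=w/j$ is the total rate of $\widehat J$, and it is locally integrable on $E$. The identity follows from $(\log j)'=\varphi-\widehat\varphi$. Its right side is the density of the reversed path for the stated dynamics. Finally, $2/R(x,z)$ is the long-run frequency of alternations between $x$ and $z$, which does not depend on the direction of time.
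\end{proof}

After reflection, the reversed process again has a downward flow, upward jumps and a positive stationary density on an open interval. The arguments of this section use nothing else, and \eqref{e:ms} involves only $R$ and $\pi$. Thus each statement about the side $x>a$ has a mirror image for $x<a$.

In particular $\sigma\le m<\infty$ on $E$, so $\Phi(t)\to0$. Also $m(x)\ge\int_x^ady/\gamma\to\infty$ as $x\to0$, so $\Phi>0$.

\begin{remark}\label{r:inv}
Since $|R(x,z)-R(x,a)|\le R(a,z)$ and $R(x,a)\to\infty$ as $x\to0$, we have
\[
j(z)/j(a)=\lim_{x\to0}W(x,z)/W(x,a).
\]
Thus $u^*$, and with it $\Phi$, is computed from \eqref{e:W} alone.

In the other direction, suppose that $Y$ does not explode and that $j$ is a positive, locally absolutely continuous solution of \eqref{e:flux} of mass one. Identity \eqref{e:path} still holds. Integrating it with $y_n$ fixed and summing over $n$ gives $P(t)u^*\le u^*$ for $u^*=j/\gamma$. Both sides have mass one, so $u^*$ is invariant.
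\end{remark}

\subsection{The tail of the hitting time}

For $b\in(a,x_*)$, let $A_b$ be the time spent in $(a,b)$ before $T_a$.

\begin{lemma}\label{l:exp}
If $s>0$ and $\sigma(b)\le s$, then $\E_xe^{A_b/(10s)}\le\frac52e^{m(b)/(2s)}$ for $a<x\le b$.
\end{lemma}

\begin{proof}
By assumption, $p(y,z)\le e^{-(m(z)-m(y))/s}$ for $a<y<z<b$. We claim that
\begin{equation}\label{e:occ}
\int_y^zW(a,x)\,dx\le2\big(m(z)-m(y)+s\big),\qquad a\le y<z\le b .
\end{equation}
The integral is at most $m(z)$, which settles the case $m(y)\le s$. Otherwise choose $y'\in(a,y)$ with $m(y)-m(y')=s$. For $x>y$ we have $p(y',x)\le p(y',y)\le e^{-1}$, so $W(a,x)\le2W(y',x)$. Since $\int_y^zW(y',x)dx\le\E_zT_{y'}$, the claim follows.

Let $Gf(x)=\int_a^bp(x,z)W(a,z)f(z)dz$ and $V=e^{m/(2s)}$. For fixed $x$,
\[
p(x,z)V(z)\le k(m(z)),\qquad\text{where}\quad k(u)=V(x)e^{-|u-m(x)|/(2s)}.
\]
The sets $\{z\in(a,b):k(m(z))>\xi\}$ are intervals. Apply \eqref{e:occ} to them and integrate over $0<\xi<V(x)$. This gives
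\[
GV(x)\le2\int_0^\infty k(u)\,du+2sV(x)=2s\big(5V(x)-2\big).
\]
With $\lambda=1/(10s)$, the function $U=\frac52V$ thus satisfies $1+\lambda GU\le U$. Iterating, and using Kac's moment formula $\E_xA_b^n=n!\,G^n1(x)$ \cite{FP}, we get $\E_xe^{\lambda A_b}=\sum_n\lambda^nG^n1(x)\le U(x)$.
\end{proof}

The next lemma says that a successful ascent is no slower than a descent, in the sense of exponential moments. Its proof erases loops, an idea taken from Wilson's algorithm \cite{Wil}.

\begin{lemma}\label{l:asc}
For $a<x<b$ and $\lambda>0$,
\[
\E_x[e^{\lambda\tau_b};\tau_b<T_a]\le\PP_x(\tau_b<T_a)\,\E_be^{\lambda A_b}.
\]
\end{lemma}

\begin{proof}
For $a\le c<b$ put $\chi(c)=\E_b[e^{\lambda T_c}\mid T_c<\tau_b]$. Under $\PP_b$, the path from the last visit to $b$ up to $T_a$ has the law conditioned on $T_a<\tau_b$. Hence $\chi(a)\le\E_be^{\lambda A_b}$, and we may assume that this is finite. For $x>c$ put $U_\lambda(c,x)=\E_x[e^{\lambda\tau_b};\tau_b<T_c]$. We show that $U_\lambda(c,x)\le\chi(c)U_0(c,x)$ for $x\ne b$. This is trivial for $x>b$.

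Fix $c<x<b$ and put $\theta=\E_x[e^{\lambda T_c}\mid T_c<\tau_x]$. Let $g_\lambda$ be the $\PP_x$-mean of $\sum e^{\lambda s}$, where the sum is over the visits $s\ge0$ to $x$ before $T_c\wedge\tau_b$. Splitting a descent from $b$ to $c$ at its first and last visits to $x$ gives
\begin{equation}\label{e:chi}
\chi(c)=\chi(x)\,\theta\,g_\lambda/g_0 .
\end{equation}
Splitting an ascent at its last visit to $x$ gives
\begin{equation}\label{e:U}
U_\lambda(c,x)=g_\lambda\,\E_x\big[e^{\lambda\tau_x}U_\lambda(x,Y(\tau_x));\tau_x<T_c\big].
\end{equation}

For $c<y<x$, let $k_\lambda(y)$ be the $\PP_x$-mean of $\sum e^{\lambda s}$ over the visits to $y$ before $T_c\wedge\tau_x$. Splitting at the last visit to $y$, we get
\[
\E_x[e^{\lambda T_c};T_c<\tau_x]=k_\lambda(y)\,\E_y[e^{\lambda T_c};T_c<\tau_y].
\]
Division by the same identity for $\lambda=0$ shows that $k_\lambda\le\theta k_0$. For $f\ge0$, the compensation formula now gives
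\begin{equation}\label{e:comp}
\begin{split}
\E_x[e^{\lambda\tau_x}f(Y(\tau_x));\tau_x<T_c]&=\int_c^xk_\lambda(y)\int_{z>x}J(y,z)f(z)\,dz\,dy\\
&\le\theta\,\E_x[f(Y(\tau_x));\tau_x<T_c].
\end{split}
\end{equation}

Let $U^n_\lambda$ be the contribution to $U_\lambda$ of paths with at most $n$ jumps. Then $U_\lambda^0(c,x)=0$ for $x<b$, and $U^n_\lambda(c,x)$ is bounded by the right side of \eqref{e:U} with $U^{n-1}_\lambda$ in place of $U_\lambda$. Suppose that the desired bound holds for $U^{n-1}_\lambda$, for all pairs of arguments. Then \eqref{e:comp}, \eqref{e:U} with $\lambda=0$, and \eqref{e:chi} give
\[
U^n_\lambda(c,x)\le g_\lambda\,\theta\,\chi(x)\,U_0(c,x)/g_0=\chi(c)U_0(c,x).
\]
Let $n\to\infty$.
\end{proof}

\begin{proposition}\label{p:hit}
Let $B(t)=\PP_\pi(T_a>t)$. For every $t>0$,
\[
\Phi(4t)\le6B(t)\qquad\text{and}\qquad B(160t)\le81\,\Phi(t).
\]
\end{proposition}

\begin{proof}
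Let $B_+(t)$ and $B_-(t)$ be the $\PP_\pi$-probabilities of staying above $a$ and below $a$, respectively, during $[0,t]$. A path that avoids $a$ on $[0,2t]$ is below $a$ on $[0,t]$ or above $a$ on $[t,2t]$. Therefore
\[
B(2t)\le B_+(t)+B_-(t)\le B(t).
\]
Let $\pi_+$ be the restriction of $\pi$ to $(a,x_*)$, and define $\Phi_+$ by \eqref{e:Phi} with $\pi_+$ in place of $\pi$. By Lemma~\ref{l:rev} it suffices to prove
\[
\Phi_+(4t)\le6B_+(t),\qquad B_+(80t)\le81\,\Phi_+(t).
\]
In a cycle from $a$, the times spent above $a$ form an interval ending at $T_a$. Let $L$ be its length. The cycle representation of $\pi$ and the Markov property give
\begin{equation}\label{e:BL}
B_+(t)=j(a)\E_a(L-t)^+ .
\end{equation}

\emph{Lower bound.} Fix $a\le y<z$, and put $\ell=m(z)-m(y)$ and $p=p(y,z)$, with $p=0$ if $y=a$. Condition on $M>z$. The cycle then contains $N\ge1$ disjoint descents, each running from a jump over $z$ to the next visit to $y$, which cover all the time spent above $z$. We have $\Pr(N>n)=p^n$.

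By the strong Markov property, the mean total length of the descents given $N$ is $Z=\ell_1+(N-1)\ell_2$, with constants $\ell_1,\ell_2\ge\ell$. Jensen's inequality and the monotonicity of $Z$ in $N$ give
\[
\E_a[(L-t)^+\mid M>z]\ge\E(Z-t)^+\ge\tfrac12\E[Z;\ell N\ge2t]\ge\tfrac12\,\E Z\,\Pr(\ell N\ge2t).
\]
Since $j(a)\PP_a(M>z)\E Z\ge\Pi(z)$, we obtain
\[
\Pi(z)\Pr(\ell N\ge2t)\le2B_+(t).
\]
For $y=a$ this gives $\pi_+\{m>2t\}\le2B_+(t)$. For $y>a$ it gives $\Pi(z)p^{2t/\ell}\le2B_+(t)$, and hence $\pi_+\{\sigma>s\}\le2e^{2t/s}B_+(t)$ for all $s>0$. Consequently
\[
\int e^{-4t/\sigma}d\pi_+=\int_0^12\xi\,\pi_+\{e^{-2t/\sigma}>\xi\}\,d\xi\le4B_+(t),
\]
and $\Phi_+(4t)\le6B_+(t)$.

\emph{Upper bound.} We first show that, for $x>a$ and $0<s<\sigma(x)$,
\begin{equation}\label{e:enter}
j(a)\PP_a(M>x)\le\frac2s\,\pi_+\{\sigma>s/2\}.
\end{equation}
Choose $a<y<z<x$ with $\ell/\log(1/p)>s$, in the notation above, and choose $y'\in(y,z)$ with $m(y')-m(y)=\ell/2$. Since $p(y,y')\ge p$, we have $\sigma>s/2$ above $y'$. By \eqref{e:cap},
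\[
\Pi(y')\ge\frac{\ell}{2R(y',z)}\ge\frac\ell{2R(y,z)}=\frac{\ell}{2(1-p)R(a,z)}\ge\frac s2\,j(a)\PP_a(M>z),
\]
which proves \eqref{e:enter}.

Next let $a<b'<b<x_*$, with $m(b)\le2t$ and $\sigma(b)\le s$. Split the excursion above $a$ at $\tau_{b'}$. Apply Lemmas~\ref{l:asc} and~\ref{l:exp} at level $b'$ to the first part, and Lemma~\ref{l:exp} at level $b$ to the second. This gives
\[
\E_a[e^{L/(10s)};b'<M\le b]\le\tfrac{25}4e^{2t/s}\,\PP_a(M>b').
\]
Since $u^+\le e^{\lambda u}/(e\lambda)$ for $\lambda>0$, it follows that
\begin{equation}\label{e:layer}
\E_a[(L-80t)^+;b'<M\le b]\le23\,s\,e^{-6t/s}\,\PP_a(M>b').
\end{equation}

Put $s_k=2^{1-k}t$ for $k\ge0$, and define
\[
b_0=\sup\{x\ge a:m(x)\le2t\},\qquad b_k=\sup\{x\in[a,b_0):\sigma(x)\le s_k\},\quad k\ge1.
\]
On $(b_{k+1},b_k)$ we have $s_k/2<\sigma\le s_k$; for $k=0$ this uses $\sigma\le m$. If this interval is nonempty, apply \eqref{e:layer} with $s=s_k$ and \eqref{e:enter} with $s=s_k/2$, and let $b'\downarrow b_{k+1}$ and $b\uparrow b_k$. We get
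\[
j(a)\E_a[(L-80t)^+;b_{k+1}<M<b_k]\le92\,e^{-6t/s_k}\pi_+\{\sigma>s_k/4\}\le92\,e^{-2^k}\Phi_+(t).
\]
The sum over $k\ge0$ is at most $49\,\Phi_+(t)$. The variable $M$ has no atoms above $a$. The event $a<M<\lim b_k$ contributes nothing, by \eqref{e:layer} with $s\to0$.

It remains to treat $M>b_0$, which is possible only if $b_0<x_*$ and $m(b_0)=2t$. On this event we bound the mean of $L$ itself. By Lemmas~\ref{l:asc} and~\ref{l:exp} with $s=2t$, and Jensen's inequality, the part of the excursion before $\tau_{b_0}$ has conditional mean at most $20t(\frac12+\log\frac52)\le29t$. The later time below $b_0$ has conditional mean at most $m(b_0)=2t$. The mean time above $b_0$ in a cycle is $\Pi(b_0)/j(a)$. Using \eqref{e:cap} with $z=b_0$ and $m(y)=t$, we conclude that
\[
j(a)\E_a[L;M>b_0]\le31t\,j(a)\PP_a(M>b_0)+\Pi(b_0)\le32\,\pi_+\{m>t\}.
\]
Adding the contributions in \eqref{e:BL} gives $B_+(80t)\le81\,\Phi_+(t)$.
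\end{proof}

\section{Rates of convergence}

\subsection{The general case}\label{s:gen}

For a density $v$, put $d_v(t)=\|P(t)v-u^*\|_1$. This is a nonincreasing function of $t$. Upper bounds on such distances in terms of return times are classical \cite{Ney,TT}. We need a version for tails, together with its converse.

\begin{proposition}\label{p:ren}
Let $v$ be a density with compact support in $E$, and let $r$ be a rate. There is $\varepsilon>0$, equal to $1/2$ if $r$ is subexponential, such that the following hold for all $\kappa>0$.
\begin{enumerate}
\item[\rm(a)] If $B=O(1/r)$, then $d_v((\kappa+1)t)=O\big(B(t-C)+r(t)^{-\varepsilon\kappa}\big)$.
\item[\rm(b)] If $d_v=O(1/r)$, then $B(\kappa t)=O\big(d_v(t-3)+r(t)^{-\varepsilon\kappa}\big)$.
\end{enumerate}
Part {\rm(a)} also holds for densities $v\le Cu^*$.
\end{proposition}

\begin{proof}
Let $\overline F(t)=\PP_a(T_a>t)$, and let $d_a(t)$ be the total variation distance between $\PP_a(Y(t)\in\cdot)$ and $\pi$. For negative arguments put $d_a=d_v=2$ and $B=1$. Lemma~\ref{l:basic} shows that $d_a$ and $d_v$ tend to zero. As in \eqref{e:BL}, we have $B(t)=j(a)\int_t^\infty\overline F$ for $t\ge0$. Hence $\overline F(t)\le CB(t-1)$, and
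\begin{equation}\label{e:FB}
\overline F(i)\le C\big(B(i-1)-B(i+1)\big),\qquad i=0,1,\ldots.
\end{equation}
For $x\ne a$ we have $\overline F(t)\ge\PP_a(T_x<T_a)\PP_x(T_a>t)$. The first factor is positive and nonincreasing as $x$ moves away from $a$. Thus, for compactly supported $v$,
\begin{equation}\label{e:vF}
\PP_v(T_a>t)\le C\overline F(t).
\end{equation}

(a) Choose $t_0$ with $d_a(t_0)<1$, and put $\eta=\PP_a(Y(t_0)\in\cdot)-\pi$. By the strong Markov property, the law at time $t$ of the process started at $x$ is within $\E_xd_a(t-T_a)$ of $\pi$. Since $\eta(E)=0$, it follows that
\[
d_a(t)\le\int|\eta|(dx)\,\E_xd_a(t-t_0-T_a)=\int d_a(t-s)\mu(ds),\qquad t\ge t_0,
\]
where $\mu=\int|\eta|(dx)\PP_x(t_0+T_a\in\cdot)$ has mass $d_a(t_0)<1$. Moreover,
\[
\overline\mu(t)\le\PP_a(\text{no visit to $a$ in }(t_0,t])+B(t-t_0)\le C\overline F(t-t_0)+B(t-t_0).
\]
The second inequality follows by summing over the visits to $a$ in $[0,t_0]$. Hence $\overline\mu(t)\le CB(t-t_0-1)$, and Lemma~\ref{l:def} applies to $d_a$. Finally,
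\[
d_v((\kappa+1)t)\le d_a(\kappa t)+2\PP_v(T_a>t),
\]
and the last term is $O(B(t-1))$ for both kinds of $v$.

(b) Let $n\ge1$ be an integer. Split the event $\{T_a\le n\}$ according to the interval $(k,k+1]$ that contains the last visit to $a$ in $(0,n]$. Given $Y(k)$, the $k$th event has probability at most $C\overline F(n-k-1)$, because the mean number of visits in a unit interval is bounded. Comparing $\PP_v$ with $\PP_\pi$, we obtain
\[
B(n)\le\PP_v(T_a>n)+C\sum_{k=0}^{n-1}d_v(k)\overline F(n-k-1).
\]
By \eqref{e:FB} and \eqref{e:vF}, this implies
\[
B(n)\le\sum_{k\ge0}c_k\big(B(n-k-1)-B(n-k)\big),\qquad c_k=Cd_v(k-2).
\]
Since $c_k\downarrow0$, summation by parts gives
\[
B(n)\le\sum_{k\ge1}\frac{c_{k-1}-c_k}{1+c_0}\,B(n-k).
\]
The coefficients define a measure $\mu$ of mass $c_0/(1+c_0)<1$, with $\overline\mu(t)\le Cd_v(t-3)$. Apply Lemma~\ref{l:def} to $f(t)=B(\lfloor t\rfloor)$.
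\end{proof}

We can now state the main result. Its first assertion is the conclusion of the convergence theorem in \cite{MTY}, without the hypothesis on the post-burst chain. The new content is in parts (i) and (ii).

\begin{theorem}\label{t:main}
Suppose that $\{P(t)\}_{t\ge0}$ has an invariant density $u^*$. If $u^*>0$ a.e., then the semigroup is stochastic and $\|P(t)v-u^*\|_1\to0$ for every density $v$. In general, let $\Phi$ be given by \eqref{e:W}--\eqref{e:Phi}, and let $v$ be any density with compact support in $E$.
\begin{enumerate}
\item[\rm(i)] For every rate $r$, we have $\|P(t)v-u^*\|_1=O(1/r(ct))$ for some $c>0$ if and only if $\Phi(t)=O(1/r(ct))$ for some $c>0$. If $r$ is subexponential, then
\begin{align*}
\Phi(t)=O(1/r(t))&\ \Longrightarrow\ \|P(t)v-u^*\|_1=O(1/r(t/480)),\\
\|P(t)v-u^*\|_1=O(1/r(t))&\ \Longrightarrow\ \Phi(t)=O(1/r(t/8)).
\end{align*}
\item[\rm(ii)] Suppose that
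\begin{equation}\label{e:reg}
\limsup_{t\to\infty}\frac{\log\Phi(\kappa_0t)}{\log\Phi(t)}<\kappa_0\quad\text{for some }\kappa_0>1.
\end{equation}
Then there is $C$ such that, for all large $t$,
\begin{equation}\label{e:two}
C^{-1}\Phi(Ct)\le\|P(t)v-u^*\|_1\le C\,\Phi(t/C).
\end{equation}
\end{enumerate}
The upper bounds on $\|P(t)v-u^*\|_1$ also hold for all densities with $v/u^*$ bounded.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{l:basic}.

(i) If $\Phi=O(1/r)$, then $B(t)=O(1/r(t/160))$ by Proposition~\ref{p:hit}. Proposition~\ref{p:ren}(a), with the rate $r(\cdot/160)$ and $\kappa=1/\varepsilon$, gives $d_v((\kappa+1)t)=O(1/r(t/160))$. Conversely, if $d_v=O(1/r)$, then Proposition~\ref{p:ren}(b) with $\kappa=1/\varepsilon$ gives $\Phi(4\kappa t)\le6B(\kappa t)=O(1/r(t))$. For subexponential $r$ we have $\kappa=2$ in both cases. Since $r(c\,\cdot)$ is also a rate, (i) follows.

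(ii) Put $\psi=-\log\Phi$, a nondecreasing function that tends to infinity. Iterating \eqref{e:reg}, we find $\beta\in(0,1)$, $C_0\ge1$ and $t_1>0$ such that
\begin{equation}\label{e:psi}
0<\psi(\kappa t)\le C_0\kappa^\beta\psi(t),\qquad\kappa\ge1,\ t\ge t_1 .
\end{equation}
Define $\log r(t)=\inf_{s\ge t_1}\psi(s)\max\{1,t/s\}$. Then $\psi/C_0\le\log r\le\psi$ on $[t_1,\infty)$. The function $\log r(t)$ is nondecreasing and $t^{-1}\log r(t)$ is nonincreasing, so $r$ is continuous. By \eqref{e:psi} it is a subexponential rate, and $\Phi=O(1/r)$.

Proposition~\ref{p:ren}(a), with the rate $r(\cdot/160)$ and $\kappa=2C_0$, gives
\[
d_v((\kappa+1)t)=O\big(B(t/2)+\Phi(t/160)\big)=O(\Phi(t/320)).
\]
This is the upper bound. By (i), we may apply Proposition~\ref{p:ren}(b) with the rate $r(\cdot/480)$. Thus, for every $\kappa\ge1$,
\[
\Phi(4\kappa t)=O\big(d_v(t-3)+e^{-\kappa\psi(t/480)/(2C_0)}\big).
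\]
Choose $\kappa$ so large that $C_0(1920\kappa)^\beta<\kappa/(2C_0)$. By \eqref{e:psi}, the last term is then $o(\Phi(4\kappa t))$, and the lower bound follows.
\end{proof}

For the usual rates the criterion takes a simple form.

\begin{corollary}\label{c:rates}
Let $v$ be a density with compact support in $E$.
\begin{enumerate}
\item[\rm(a)] For $\alpha>0$, we have $d_v(t)=O(t^{-\alpha})$ if and only if $\pi\{m>t\}=O(t^{-\alpha})$. If $\pi\{m>t\}\asymp\pi\{m>2t\}$, then $d_v(t)\asymp\pi\{m>t\}$.
\item[\rm(b)] For $0<\alpha<1$, we have $d_v(t)=O(e^{-ct^\alpha})$ for some $c>0$ if and only if
\[
\int\big(e^{cm^\alpha}+e^{c\sigma^{\alpha/(1-\alpha)}}\big)d\pi<\infty\quad\text{for some }c>0.
\]
\item[\rm(c)] The convergence is exponential if and only if $\sigma$ is bounded and $\int e^{cm}d\pi<\infty$ for some $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\sigma\le m$, we have $\int e^{-t/\sigma}d\pi\le\int_0^\infty e^{-s}\pi\{m>t/s\}ds$. Together with Theorem~\ref{t:main}(i), this gives the first claim in (a). Under the doubling condition, $\pi\{m>t/s\}\le C(1+s)^C\pi\{m>t\}$. Hence $\Phi(t)\asymp\pi\{m>t\}$, and Theorem~\ref{t:main}(ii) applies.

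Parts (b) and (c) follow from Theorem~\ref{t:main}(i) and
\begin{equation}\label{e:split}
e^{-t/s}\pi\{\sigma>s\}\le\int e^{-t/\sigma}d\pi\le e^{-t/s}+\pi\{\sigma>s\},
\end{equation}
with $s=Ct^{1-\alpha}$ and $s=C$, respectively, for large $C$. For (c), note that $\sigma$ is monotone on each side of $a$, so it is bounded as soon as it is $\pi$-essentially bounded.
\end{proof}

\subsection{Exponentially distributed bursts}\label{s:exp}

Let $h(x,y)=b^{-1}e^{-x/b}$. The stationary flux found in \cite{MTY} is $j(x)=C\exp(-x/b+\int_1^x\varphi/\gamma)$. Solving \eqref{e:W}, and using $(1/j)'=(1/b-\varphi/\gamma)/j$, we find for $x<z$ that
\[
R(x,z)=\frac1{j(z)}+\int_x^z\frac{\varphi}{\gamma j}\,dy=\frac1{j(x)}+\int_x^z\frac{dy}{bj}.
\]
Put $\rho=\varphi/\gamma$ above $a$ and $\rho=1/b$ below $a$, and let $S(x)=|\int_a^x(\rho/j)\,dy|$. Then
\begin{equation}\label{e:expl}
p(x,z)=\frac{S(x)}{S(z)+1/j(z)}\quad(x\prec z),\qquad m(x)=\Big|\int_a^x\Big(\frac1\gamma+\frac{\rho\,\Pi}{j}\Big)dy\Big| .
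\end{equation}

In both examples below we take $\gamma(x)=x$ and $a=b=1$, and $\varphi(x)\le1+2x$. The position after $k$ bursts is almost surely $O(k)$, so there is no explosion, and $u^*=j/\gamma$ is invariant by Remark~\ref{r:inv}. On $(0,1)$ we take $\varphi=1$. There $m(x)=\log(1/x)+O(1)$, so this interval contributes $O(e^{-t})$ to $\pi\{m>t\}$.

\begin{example}[Critical positive feedback]
Let $\varphi(x)=\max\{1,x-\alpha\}$ with $\alpha>0$. For $x>1+\alpha$ we have $j=Cx^{-\alpha}$, $\Pi=j/\alpha$ and $m'=1/\alpha$. By Corollary~\ref{c:rates}(a),
\[
\|P(t)v-u^*\|_1\asymp t^{-\alpha}
\]
for every compactly supported $v$. The hypotheses of the convergence theorem in \cite{MTY} force $\varphi u^*\in L^1$, so for $\alpha\le1$ that theorem does not apply here.
\end{example}

\begin{example}[Traps]
The term with $\sigma$ cannot be left out of $\Phi$. Let $\varphi(x)=1+2x$ on the intervals $[e^k,e^k+2k]$, $k\ge3$, and let $\varphi=1$ elsewhere. Then $(\log u^*)'$ equals $1$ on these intervals and $-1$ elsewhere, so $-\log u^*(x)\sim x$. The ratio $\Pi/u^*$ is comparable to $e^{2k-|x-e^k|}$ when $|x-e^k|\le2k$, and it is bounded at all other $x>1$. By \eqref{e:expl}, $m(x)\le Cx$ for $x>1$. Hence $\pi\{m>t\}$ decays exponentially.

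Now take $y=e^k+1$ and $z=e^k+2$. On $[e^k,z]$, both $\rho$ and $j/j(z)$ lie between positive constants. Thus \eqref{e:expl} gives $p(y,z)\ge c$ and $m(z)-m(y)\ge ce^k$, and so $\sigma(x)\asymp x$. By \eqref{e:split} with $s=\sqrt t$, we get $-\log\Phi(t)\asymp\sqrt t$. Condition \eqref{e:reg} holds for large $\kappa_0$, and
\[
-\log\|P(t)v-u^*\|_1\asymp\sqrt t
\]
for every compactly supported $v$.
\end{example}

\subsection{Other examples}\label{s:other}

For the separable kernels $h(x,y)=-\nu'(x+y)/\nu(y)$ of \cite{MTY,GHL}, the same computation gives \eqref{e:expl}, with $\nu(x)$ in place of $e^{-x/b}$ and $-\nu'/\nu$ in place of $1/b$. This class contains a counterexample to \eqref{e:two} without condition \eqref{e:reg}. It uses the choice $\varphi=\nu$, which is due to Eliazar and Klafter; see \cite{GHL}.

\begin{example}\label{x:no}
Choose $l_1\ge2$ and $l_{k+1}>2l_k$, growing so fast that $\sum_{i>k}4/l_i\le e^{-l_k}$. Choose a smooth, strictly decreasing $g\colon\mathbb R\to(0,1)$ with $g(l_k)=l_k^{-2}$ and $g(2l_k)\le2l_{k+1}^{-2}$. Then $\int_{2l_k}^\infty g\le e^{-l_k}$. Take $\gamma(x)=x$, $a=1$ and $\varphi(x)=\nu(x)=g(\log x)$.

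Let $(t_i,z_i)$ be a Poisson process with intensity $-g'(z)\,dt\,dz$. Then $X=\log Y$ can be realized as
\[
X(t)=\max\Big\{X(0)-t,\ \max_{0<t_i\le t}(z_i-t+t_i)\Big\}.
\]
Taking the maximum over all $t_i\in(-\infty,t]$ gives a stationary version, with distribution function $\exp(-\int_x^\infty g)$.

Two copies driven by the same points agree at time $t$ if both start below $t/2$ and some point has $t/2<t_i\le t$ and $z_i>0$. For compactly supported $v$ and large $t$, it follows that
\[
d_v(t)\le2e^{-g(0)t/2}+2\int_{t/2}^\infty g .
\]
In particular $d_v(4l_k)\le Ce^{-cl_k}$.

On the other hand, divide $[-l_k/2,nl_k]$ into $2n+1$ intervals of length $l_k/2$. If each contains a point with $z_i>l_k$, the stationary process $X$ is positive on $[0,nl_k]$. Hence $B(nl_k)\ge(4l_k)^{-2n-1}$. By Proposition~\ref{p:hit},
\[
\liminf_{t\to\infty}\frac{d_v(t)}{\Phi(Ct)^C}=0\qquad\text{for every }C\ge1 .
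\]
\end{example}

\section{Conclusions and summary}\label{s:con}

Whenever the continuous bursting model has a stationary density, its speed of convergence is governed by the travel time $m$ and the trapping time $\sigma$. Proposition~\ref{p:hit} estimates the tail of the hitting time by $\Phi$, with constants that do not depend on the model. Theorem~\ref{t:main} turns this into a necessary and sufficient condition for each rate, and into matching bounds under \eqref{e:reg}. Polynomial rates depend on $m$ alone, while faster rates can be limited by $\sigma$. Example~\ref{x:no} shows that matching bounds at all large times are false in general.

We have not optimized the numerical constants. In the exponential case, the theorem decides whether the convergence is exponential but does not give the best exponent.

\end{document}
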